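\documentclass[10pt]{amsart}
\usepackage[letterpaper,textheight=22cm,textwidth=15cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Map}{\mathsf{Map}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator*{\colim}{\mathsf{colim}}
\newcommand{\cHom}{\mathcal{H}\mathsf{om}}
\newcommand{\Shv}{\mathsf{Shv}}
\newcommand{\Perv}{\mathsf{Perv}}
\newcommand{\Pur}{\mathsf{Pur}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\SBim}{\mathsf{SBim}}
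\newcommand{\gr}{\mathsf{gr}}
\newcommand{\mixed}{\mathsf{m}}
\newcommand{\ren}{\mathsf{ren}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\pH}{{}^{p}\mathsf{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\ol}[1]{\overline{#1}}

\title{Mixed geometry, one simple object at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Graded sheaves, graded lifts, weight structures, perverse sheaves}
\subjclass[2020]{Primary 14F08. Secondary 14F20, 18G80}

\begin{document}

\begin{abstract}
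Ho and Li attached a category of graded sheaves to every finite type Artin stack with affine stabilizers over $\ol{\mathbb F}_q$. They proved that it is a graded lift in the sense of Beilinson--Ginzburg--Soergel and that it carries a perverse $t$-structure transversal to a weight structure. We give a short proof of their theorem in the same generality. The $t$-structure is pulled back along the functor that forgets the grading, and its truncations are found by removing one simple perverse sheaf at a time. This step does not use purity. Reordering the resulting filtration gives the weight structure, and dimension shifting gives the comparison of higher $\Ext$ groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Many categories of sheaves in representation theory have a hidden grading, which comes from the weights of Frobenius~\cite{BGS}. Mixed $\ell$-adic sheaves do not quite realize this grading, because Frobenius can have Jordan blocks. Ho and Li~\cite{HL} found a remedy that applies to all the stacks one usually meets: regard mixed sheaves as a module over mixed sheaves on a point, and extend scalars to graded vector spaces.

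It is formal to compute morphisms in the resulting category of graded sheaves. Its objects are harder to control. They are retracts of iterated cones of morphisms that need not commute with Frobenius, so it is not clear how to truncate them. The proof in~\cite[\S\S3.2--3.4]{HL} starts from the pure objects. It defines categories of pure graded perverse sheaves by idempotent completion, bounds the morphisms between them, and classifies their objects. It shows that they generate by an induction on semi-orthogonal decompositions. It then obtains both structures from a theorem of Bondarko~\cite[Thm.~1.2.1]{Bon}. The comparison of $\Ext$ groups demanded by~\cite{BGS} takes a further argument with ind-perverse sheaves, their unbounded derived categories and almost compact objects~\cite[\S3.6]{HL}.

The purpose of this paper is to show that these steps can be dropped if one constructs the $t$-structure first and the weights afterwards.

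\begin{rmk}
Other constructions of graded lifts use homotopy categories of pure complexes~\cite{AR,Rid} or stratified Tate motives~\cite{SW,SVW}. They require special stratifications or conditions on the action of Frobenius, and so do not yield the general theorem. The proof in~\cite{HL} is the only earlier one that we know.
\end{rmk}

\subsection{A sketch of the proof}
Let $v$ be the functor that forgets the grading, and let $\tw{j}$ be the grading shift. The definition of graded sheaves gives
\[
	\bigoplus_{j\in\ZZ}\Hom(X,Y\tw{j})\xrightarrow{\ \simeq\ }\Hom(vX,vY).
\]
Let $X$ be a non-zero constructible graded sheaf. Choose a simple subobject of the lowest non-zero perverse cohomology sheaf $\pH^d(vX)$. It is defined over a finite field, so it has the form $vL$. The map $vL[-d]\to vX$ need not lift to graded sheaves, but it has a non-zero homogeneous component, which does. Since $vL$ is simple, \emph{this component is again injective on $\pH^d$}. Its cone is therefore shorter than $X$.

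By induction, $X$ has a finite filtration by shifts of lifted simple perverse sheaves, in order of cohomological degree. Cutting the filtration gives the perverse truncations. By Deligne's bounds, adjacent pieces can be exchanged until they are in order of weight, and cutting then gives the weight truncations. If $X$ is perverse, so are all the pieces, and this is transversality. The argument applies to any $X$, however it was built, so retracts need no separate treatment.

\begin{rmk}
Our contribution is the route just described, together with the elementary treatment of $\Ext$ groups in \S\ref{subsec:mixed}. The construction and the theorems are due to Ho and Li. The formal arguments of \S\ref{sec:formal} and the deduction in \S\ref{sec:hecke} are condensed versions of theirs, included so that no result of~\cite{HL} is assumed.

The individual devices have classical models. Passing to a homogeneous component is familiar from graded modules. Lemma~\ref{lem:descent} is a form of~\cite[5.3.9]{BBD}. The passage from weights on simple objects to weight truncations is recorded as well known in~\cite[\S2.2]{AR}, and our proof of it is the triangulated analog of~\cite[5.3.5--5.3.6]{BBD}. Comparing $\Ext$ groups by effacing classes goes back to Grothendieck; compare~\cite[3.1.16]{BBD}.
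\end{rmk}

\subsection{Conventions}
Put $k_n=\mathbb F_{q^n}$, $k=\ol{\mathbb F}_q$, $\pt_n=\operatorname{Spec}k_n$ and $\Lambda=\ol{\mathbb Q}_\ell$, where $\ell\nmid q$. A \emph{stack} is a finite type Artin stack with affine stabilizers. If $\cY_n$ is a stack over $k_n$, then $\cY_m$ (for $n\mid m$) and $\cY$ are obtained by extending scalars to $k_m$ and $k$, and we call $\cY_n$ a \emph{form} of $\cY$. Pullback of sheaves to $\cY$ is written $F\mapsto\ol F$.

We write $\Shv_c(\cY)$ and $\Shv_{\mixed,c}(\cY_n)$ for the DG-categories of bounded constructible complexes and of bounded mixed complexes of $\Lambda$-sheaves. Their ind-completions are $\Shv(\cY)^\ren$ and $\Shv_\mixed(\cY_n)^\ren$. A functor is \emph{continuous} if it preserves colimits. The symbols $\Hom$, $\Map$ and $\cHom$ denote morphisms in the homotopy category, mapping spaces and internal Homs. The cone of $X'\to X$ is written $X/X'$.

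Finally, $\Vect^\gr$ is the category of $\ZZ$-graded complexes of $\Lambda$-vector spaces, with grading shift $V\tw{j}_i=V_{i+j}$. We fix a square root of $q$, and hence a half Tate twist $(1/2)$ of weight $-1$.

\subsection{The main results}

\subsubsection{Abstract theory}
Let $\cA=\Shv_\mixed(\pt_n)^\ren$. Decomposing a Frobenius module by the weights of its eigenvalues defines a symmetric monoidal functor $\gr\colon\cA\to\Vect^\gr$. Following~\cite{HL}, set
\[
	\Shv_\gr(\cY_n)^\ren=\Shv_\mixed(\cY_n)^\ren\otimes_{\cA}\Vect^\gr,
\]
and let $\Shv_{\gr,c}(\cY_n)$ be the subcategory of compact objects. On a point, $F\mapsto\ol F$ is $\gr$ followed by the sum of the graded pieces. Hence in general it factors through continuous symmetric monoidal functors
\[
	\Shv_\mixed(\cY_n)^\ren\xrightarrow{\ \gr\ }\Shv_\gr(\cY_n)^\ren\xrightarrow{\ v\ }\Shv(\cY)^\ren,
\]
with $\gr(F)\tw{j}\simeq\gr(F(j/2))$ and $v\circ\tw{j}\simeq v$. The functor $v$ is called $\mathsf{oblv}_\gr$ in~\cite{HL}. Let $\Shv_{\infty,c}(\cY)\subseteq\Shv_c(\cY)$ be the full triangulated subcategory generated by the $\ol F$, where $F$ runs over the bounded mixed complexes on all forms of $\cY$.

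\begin{thm}[Ho--Li]\label{thm:main}
Let $\cY$ be a stack over $k$, with a form $\cY_n$.
\begin{enumerate}[label=\textup{(\roman*)}]
	\item The symmetric monoidal category $\Shv_\gr(\cY_n)^\ren$ and the functor $v$ depend only on $\cY$, and $v$ is conservative. Graded sheaves admit the six operations, compatibly with $\gr$ and $v$. Here $f_!$ is defined whenever the usual $f_!$ preserves $\Shv_c$.
	\item $\Shv_{\gr,c}(\cY)$ has a bounded weight structure and a bounded $t$-structure transversal to it. The heart $\Perv_{\gr,c}(\cY)$ of the latter has finite length.
	\item On constructible objects, $\gr$ and $v$ preserve and reflect upper and lower bounds on perverse degrees, and $\gr$ preserves and reflects upper and lower bounds on weights.
	\item $\Shv_{\infty,c}(\cY)$ inherits the perverse $t$-structure; call its heart $\Perv_{\infty,c}(\cY)$. Via $v$, the category $\Shv_{\gr,c}(\cY)$ is a mixed version of $\Shv_{\infty,c}(\cY)$ as in~\cite[Defn.~4.2]{Rid}, and $\Perv_{\gr,c}(\cY)$ is a grading on $\Perv_{\infty,c}(\cY)$ as in~\cite[Defn.~4.3.1]{BGS}.
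\end{enumerate}
\end{thm}

The terms in (ii) and (iv) are recalled in \S\ref{subsec:weights} and \S\ref{subsec:mixed}.

\subsubsection{Application to Hecke categories}
Let $G$ be a connected reductive group over $k$, with Borel subgroup $B$ and Weyl group $W$, and let $\SBim_W$ be its category of Soergel bimodules. The application given in~\cite{HL} follows from the same classical facts about flag varieties as are used there.

\begin{thm}[Ho--Li]\label{thm:hecke}
There is a monoidal equivalence $\Shv_{\gr,c}(B\backslash G/B)\simeq\Ch^b(\SBim_W)$ that identifies the weight heart with $\SBim_W$.
\end{thm}

\subsection{An outline of the paper}
In \S\ref{sec:formal} we list what we use about mixed sheaves, compute morphisms of graded sheaves, and prove Theorem~\ref{thm:main}(i). The other three parts are proved in \S\ref{sec:structures}, where the key step is Proposition~\ref{prop:filtration}. Theorem~\ref{thm:hecke} is deduced in \S\ref{sec:hecke}. Appendix~\ref{sec:appendix} contains a standard lemma on module categories.

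\section{Graded sheaves: morphisms and functoriality}\label{sec:formal}
After a review of mixed sheaves in \S\ref{subsec:review}, we prove the formula for morphisms in \S\ref{subsec:hom}. Functoriality and independence of the form follow in \S\ref{subsec:functoriality} and \S\ref{subsec:forms}.

\subsection{A quick review of mixed sheaves}\label{subsec:review}

\subsubsection{Classical input}
We use the following facts. For schemes they are found in~\cite[\S4.3 and \S5]{BBD}; the references below are for stacks.
\begin{enumerate}[label=(M\arabic*)]
	\item\label{M:six} The six operations exist at the level of DG-categories, commute with extension of the ground field, and preserve constructibility and mixedness of cohomology sheaves. Applied to bounded complexes, $f^*$, $f^!$, $\otimes$ and $\cHom$ give bounded complexes, $f_*$ gives a complex bounded below, and $f_!$ gives a complex bounded above. See~\cite{LO1,LZ} and~\cite[2.11, 2.12]{Sun1}.
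	\item\label{M:perv} The perverse $t$-structures on $\Shv_{\mixed,c}(\cY_n)$ and $\Shv_c(\cY)$ are bounded, with hearts of finite length, and $F\mapsto\ol F$ is $t$-exact and conservative. If $P$ is mixed perverse, every Frobenius-stable perverse subsheaf of $\ol P$ comes from a mixed perverse subsheaf of $P$. See~\cite[\S\S8--9]{LO2}; for the last assertion see~\cite[5.1.2]{BBD} and~\cite[proof of 3.11]{Sun2}.
	\item\label{M:pure} Simple mixed perverse sheaves are pure. A bounded mixed complex $F$ has weights $\le a$ (resp.\ $\ge a$) if and only if, for all $i$, the composition factors of $\pH^i(F)$ have weights $\le a+i$ (resp.\ $\ge a+i$). See~\cite[3.3--3.5]{Sun2}.
	\item\label{M:bounds} The functors $f^*$ and $f_!$ preserve upper bounds on weights, and $f^!$ and $f_*$ preserve lower bounds. Verdier duality exchanges weights $\le a$ and $\ge -a$. Upper bounds add under $\otimes$. If $F$ has weights $\le a$ and $F'$ has weights $\ge b$, then $\cHom(F,F')$ has weights $\ge b-a$. See~\cite[3.9]{Sun2}.
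\end{enumerate}

Let $\pi\colon\cY_n\to\pt_n$ be the structure map. By~\ref{M:six}, $\Hom(\ol F,\ol{F'})$ is the finite dimensional Frobenius module $\mathsf H^0(\pi_*\cHom(F,F'))$. We write $\Hom(\ol F,\ol{F'})_j$ for the sum of its generalized eigenspaces of weight $j$.

\subsubsection{Ind-objects}\label{subsubsec:ind}
A bounded below complex $K$ with mixed cohomology sheaves defines an object $K^\ind=\colim_r\tau^{\le r}K$ of $\Shv_\mixed(\cY_n)^\ren$. For bounded $E$ we have $\Map(E,K^\ind)\simeq\Map(E,K)$, since $\Map(E,\tau^{\le r}K)\simeq\Map(E,K)$ for large $r$. The same construction works over $k$, and it commutes with $K\mapsto\ol K$.

\subsection{Morphisms between graded sheaves}\label{subsec:hom}

\begin{prop}\label{prop:hom}
The objects $\gr(F)$, for $F\in\Shv_{\mixed,c}(\cY_n)$, generate $\Shv_{\gr,c}(\cY_n)$ as a thick subcategory. The functor $v$ preserves compact objects, is conservative, and induces isomorphisms
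\begin{align}
	\Hom(\gr(F),\gr(F')\tw{j})&\xrightarrow{\ \simeq\ }\Hom(\ol F,\ol{F'})_j,\label{eq:weightpart}\\
	\bigoplus_{j\in\ZZ}\Hom(X,Y\tw{j})&\xrightarrow{\ \simeq\ }\Hom(vX,vY)\label{eq:degrading}
\end{align}
for $F,F'\in\Shv_{\mixed,c}(\cY_n)$, $X\in\Shv_{\gr,c}(\cY_n)$ and $Y\in\Shv_\gr(\cY_n)^\ren$.
\end{prop}
\begin{proof}
The $\cA$-linear functor $-\otimes F\colon\cA\to\Shv_\mixed(\cY_n)^\ren$ preserves compact objects. By \S\ref{subsubsec:ind}, its right adjoint sends $F'$ to $K=(\pi_*\cHom(F,F'))^\ind$, and the counit is the evaluation $\ev\colon K\otimes F\to F'$. By Lemma~\ref{lem:adjoint}, the functor $-\otimes\gr(F)\colon\Vect^\gr\to\Shv_\gr(\cY_n)^\ren$ has a continuous right adjoint, which sends $\gr(F')$ to $\gr(K)$ with counit $\gr(\ev)$. Hence $\gr(F)$ is compact, and
\[
	\Hom(\gr(F)\tw{-j},\gr(F'))\simeq\Hom(\Lambda\tw{-j},\gr(K))=\Hom(\ol F,\ol{F'})_j.
\]
An element $x$ on the right corresponds to $\gr(\ev)\circ(x\otimes\id)$, which $v$ sends to $\ol{\ev}\circ(x\otimes\id)=x$. This proves~\eqref{eq:weightpart}.

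The relative tensor product is generated under colimits by the objects $\gr(F)\tw{j}\simeq\gr(F(j/2))$. Since they are compact, their thick closure is $\Shv_{\gr,c}(\cY_n)$. Their images under $v$ are compact, so $v$ preserves compact objects.

Both sides of~\eqref{eq:degrading} are cohomological in $X$ and $Y$ and commute with direct sums in $Y$. They agree on generators by~\eqref{eq:weightpart}, and therefore agree in general. Finally, if $vY=0$, then $\Hom(X,Y)=0$ for all compact $X$, so $Y=0$.
\end{proof}

\subsection{Functoriality}\label{subsec:functoriality}
Let $f\colon\cY_n\to\cZ_n$ be a morphism of stacks. On ind-completed categories, $f^*$ and $f^!$ are defined by ind-extension, and so is $f_!$ when it preserves $\Shv_c$. The pushforward $f_{*,\ren}$ is the right adjoint of $f^*$. By \S\ref{subsubsec:ind} it sends a bounded complex $F$ to $(f_*F)^\ind$. These four functors are continuous and commute with extension of the ground field. They are also $\cA$-linear: $f^*$ is monoidal, $f_!$ satisfies the projection formula, and linearity passes to right adjoints as in the proof of Lemma~\ref{lem:adjoint}.

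Applying $-\otimes_\cA\Vect^\gr$ defines the four functors on graded sheaves, together with their adjunctions, base change isomorphisms and projection formula. They commute with $\gr$ by construction. They commute with $v$ because a continuous $\Vect^\gr$-linear functor out of $\Shv_\gr(\cY_n)^\ren$ is determined by its $\cA$-linear composite with $\gr$.

The functors $\gr$ and $v$ commute with $\otimes$ by definition. Lemma~\ref{lem:adjoint}, applied to the endofunctor $-\otimes F$, gives $\cHom(\gr(F),\gr(F'))\simeq\gr(\cHom(F,F'))$ for bounded mixed $F$ and $F'$. By thick generation, $\cHom$ preserves $\Shv_{\gr,c}(\cY_n)$ and commutes with $v$ there. The same then holds for the Verdier dual $\cHom(-,\gr(\pi^!\Lambda))$, which is an involution because $v$ is conservative.

\subsection{Independence of the form}\label{subsec:forms}

\begin{prop}
Pullback along $g\colon\cY_m\to\cY_n$ induces a symmetric monoidal equivalence $\Shv_\gr(\cY_n)^\ren\simeq\Shv_\gr(\cY_m)^\ren$, compatible with $\gr$, $v$, $\tw{1}$ and the operations above.
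\end{prop}
\begin{proof}
Extending the finite field does not change weights, so $g^*$ induces a continuous functor with the stated compatibilities. By~\eqref{eq:weightpart} it is fully faithful on the compact generators, as both Hom spaces are $\Hom(\ol F,\ol{F'})_0$. Since $g$ is finite \'etale, every $E\in\Shv_{\mixed,c}(\cY_m)$ is a direct summand of $g^*g_*E$. So the images of these generators are compact generators of the target.
\end{proof}

Stacks over $k$, their morphisms and their $2$-morphisms descend to a finite field, uniquely after a further finite extension~\cite[Ch.~4]{LMB}. We may therefore write $\Shv_\gr(\cY)^\ren$ and $\Shv_{\gr,c}(\cY)$, and enlarge the finite field whenever convenient. This proves Theorem~\ref{thm:main}(i).

\section{Graded sheaves: perverse \texorpdfstring{$t$}{t}-structure and weights}\label{sec:structures}
We lift simple perverse sheaves in \S\ref{subsec:simple} and use them to construct the $t$-structure in \S\ref{subsec:t}. Purity first appears in \S\ref{subsec:weights}. In \S\ref{subsec:mixed} we verify that we have a graded lift. Throughout, $\cC=\Shv_{\gr,c}(\cY)$.

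\subsection{Lifting simple perverse sheaves}\label{subsec:simple}
A mixed perverse sheaf $Q$ is \emph{geometrically simple} if $\ol Q$ is simple.

\begin{lem}\label{lem:descent}
Let $P$ be a mixed perverse sheaf on $\cY_n$. After pullback to a suitable $\cY_m$, all composition factors of $P$ are geometrically simple.
\end{lem}
\begin{proof}
Suppose $P\ne0$. Let $S\subseteq\ol P$ be simple, and let $\sigma$ be the Frobenius of $k/k_n$, acting on $\cY$. All the Frobenius translates of $S$ embed in $\ol P$, which has finite length. So there is an isomorphism $(\sigma^r)^*S\simeq S$ for some $r\ge1$. It makes $\sigma^r$ act linearly on the non-zero finite dimensional space $\Hom(S,\ol P)$. The image of an eigenvector $S\to\ol P$ is a simple subobject stable under $\sigma^r$, and it descends to $\cY_{nr}$ by~\ref{M:perv}. Pass to the quotient and induct on the length of $\ol P$.
\end{proof}

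\begin{defn}
An object $L\in\cC$ is \emph{elementary} if $L\simeq\gr(Q)$ for a geometrically simple mixed perverse sheaf $Q$ on some $\cY_m$.
\end{defn}

If $L$ is elementary, then $vL$ is a simple perverse sheaf and every $L\tw{j}$ is elementary.

\begin{cor}\label{cor:infty}
A complex $K\in\Shv_c(\cY)$ lies in $\Shv_{\infty,c}(\cY)$ if and only if all composition factors of all $\pH^i(K)$ have the form $vL$ with $L$ elementary. In particular, $\Shv_{\infty,c}(\cY)$ is stable under perverse truncations, its heart is closed under perverse subquotients, and it contains $v(\cC)$.
\end{cor}
\begin{proof}
The complexes satisfying the condition form a thick subcategory. It is generated under shifts and extensions by the objects $vL=\ol Q$, so it is contained in $\Shv_{\infty,c}(\cY)$. It contains every $\ol F$ by Lemma~\ref{lem:descent}, so the two are equal. Being thick, it contains $v(\cC)$ by Proposition~\ref{prop:hom}.
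\end{proof}

\subsection{The perverse \texorpdfstring{$t$}{t}-structure}\label{subsec:t}

\begin{prop}\label{prop:filtration}
Every $X\in\cC$ has a finite filtration $0=X_0\to X_1\to\dots\to X_r=X$ with
\[
	X_s/X_{s-1}\simeq L_s[-d_s],\qquad d_1\le d_2\le\dots\le d_r,
\]
where each $L_s$ is elementary and each $\pH^{d_s}(vX)$ is non-zero.
\end{prop}
\begin{proof}
We induct on the sum of the lengths of the $\pH^i(vX)$. If it is zero, then $X=0$ because $v$ is conservative. Otherwise let $d$ be minimal with $\pH^d(vX)\ne0$. Then
\begin{equation}\label{eq:lowest}
	\Hom(S[-d],vX)=\Hom(S,\pH^d(vX))
\end{equation}
for every perverse sheaf $S$. By Corollary~\ref{cor:infty}, $\pH^d(vX)$ has a subobject $vL$ with $L$ elementary, so $\Hom(vL[-d],vX)\ne0$. By~\eqref{eq:degrading}, after replacing $L$ by some $L\tw{j}$, there is a morphism
\[
	u\colon L[-d]\to X\qquad\text{with}\qquad vu\ne0.
\]
By~\eqref{eq:lowest}, the map $\pH^d(vu)\colon vL\to\pH^d(vX)$ is non-zero. It is injective because $vL$ is simple.

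Let $X'$ be the cone of $u$. The long exact sequence gives $\pH^d(vX')=\pH^d(vX)/vL$, and $\pH^i(vX')=\pH^i(vX)$ for $i\ne d$. By induction $X'$ has a filtration of the required kind, and all its degrees are at least $d$. Pulling it back along $X\to X'$ gives a filtration of $X$ with $X_1=L[-d]$.
\end{proof}

Let $\cC^{t\le a}$ (resp.\ $\cC^{t\ge a}$) consist of those $X$ for which $vX$ lies in perverse degrees $\le a$ (resp.\ $\ge a$).

\begin{thm}\label{thm:t}
This is a bounded $t$-structure on $\cC$. The functors $v$, $\gr$ and $\tw{j}$ preserve and reflect bounds on perverse degrees. The heart $\Perv_{\gr,c}(\cY)$ has finite length, and its simple objects are the elementary ones.
\end{thm}
\begin{proof}
The axiom on shifts is clear. We have $\Hom(\cC^{t\le0},\cC^{t\ge1})=0$ because $v$ is faithful on $\cC$, by~\eqref{eq:degrading}. In Proposition~\ref{prop:filtration}, let $s$ be the number of pieces of degree $\le0$. Then $X_s\to X\to X/X_s$ is a truncation triangle. Boundedness and the claim about $v$ hold by definition. The claims about $\gr$ and $\tw{j}$ follow from $v\,\gr(F)=\ol F$, \ref{M:perv} and $v\circ\tw{j}\simeq v$.

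On the heart, $v$ is exact and kills no non-zero object, so elementary objects are simple. If $X$ is in the heart, then all $d_s$ are zero, and its filtration is a composition series with elementary factors.
\end{proof}

We also write $\pH^i$ for the cohomology functors of this $t$-structure.

\subsection{The weight structure}\label{subsec:weights}

\subsubsection{Definitions}
A \emph{weight structure} is a pair of retract-closed additive subcategories $\cC^{w\le0}$, $\cC^{w\ge0}$ with the following properties, where $\cC^{w\le a}=\cC^{w\le0}[a]$ and $\cC^{w\ge a}=\cC^{w\ge0}[a]$. First, $\cC^{w\le0}\subseteq\cC^{w\le1}$ and $\cC^{w\ge1}\subseteq\cC^{w\ge0}$. Second, $\Hom(\cC^{w\le0},\cC^{w\ge1})=0$. Third, for all $X$ and $a$ there is an exact triangle
\begin{equation}\label{eq:wtrunc}
	X'\to X\to X'',\qquad X'\in\cC^{w\le a},\quad X''\in\cC^{w\ge a+1}.
\end{equation}
It is \emph{bounded} if every object lies in some $\cC^{w\ge a}\cap\cC^{w\le b}$. A $t$-structure is \emph{transversal} to it if, for all $X$ in the $t$-heart and all $a$, the triangle~\eqref{eq:wtrunc} can be chosen inside the $t$-heart. (This is condition (iv) among the equivalent definitions in~\cite[\S1.2]{Bon}.)

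\subsubsection{Weights of simple objects}
Let $L=\gr(Q)$ be elementary. By~\ref{M:pure}, $Q$ is pure of some weight $b$, and we put $w(L[i])=b+i$. If $C$ and $C'$ are shifts of elementary objects, then
\begin{equation}\label{eq:vanishing}
	\Hom(C,C')=0\qquad\text{whenever}\qquad w(C)<w(C').
\end{equation}
Indeed, over a common finite field we have $C=\gr(F)$ and $C'=\gr(F')$, with $F$ and $F'$ pure of weights $w(C)$ and $w(C')$. By~\ref{M:bounds}, $\pi_*\cHom(F,F')$ has weights $>0$. So $\Hom(\ol F,\ol{F'})_0=0$, and~\eqref{eq:weightpart} applies.

Applying~\eqref{eq:vanishing} to an isomorphism and its inverse shows that $w(L)$ does not depend on the choice of $Q$. Note also that $w(L\tw{j})=w(L)-j$.

The \emph{constituents} of $X\in\cC$ are the objects $L[-i]$, where $L$ is a composition factor of $\pH^i(X)$. Let $\cC^{w\le a}$ (resp.\ $\cC^{w\ge a}$) consist of the objects whose constituents all have weight $\le a$ (resp.\ $\ge a$).

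\begin{thm}\label{thm:w}
This is a bounded weight structure on $\cC$, and the perverse $t$-structure is transversal to it. The functor $\gr$ preserves and reflects upper and lower bounds on weights.
\end{thm}
\begin{proof}
Both classes are closed under retracts, and under extensions by the long exact sequence. Boundedness and the axioms on shifts are immediate. Every object is an iterated extension of its constituents, so~\eqref{eq:vanishing} gives $\Hom(\cC^{w\le0},\cC^{w\ge1})=0$.

To construct~\eqref{eq:wtrunc}, take the filtration of Proposition~\ref{prop:filtration} and put $C_s=X_s/X_{s-1}$. Suppose $w(C_s)>w(C_{s+1})$ for some $s$. The connecting map $C_{s+1}\to C_s[1]$ vanishes by~\eqref{eq:vanishing}, so
\[
	X_{s+1}/X_{s-1}\simeq C_s\oplus C_{s+1}.
\]
Replacing $X_s$ by the fiber of the resulting map $X_{s+1}\to C_s$ exchanges these two pieces and leaves the others unchanged. After finitely many exchanges the weights are non-decreasing. Now let $s$ be the number of pieces of weight $\le a$, and take $X'=X_s$ and $X''=X/X_s$. If $X$ is perverse, then so is every piece, and hence so are $X'$ and $X''$. This proves transversality.

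Finally, let $F\in\Shv_{\mixed,c}(\cY_n)$. Enlarging the field changes neither $\gr(F)$ nor the weights of $F$. So by Lemma~\ref{lem:descent} we may assume that the composition factors of all $\pH^i(F)$ are geometrically simple. The $t$-exact functor $\gr$ carries them to the composition factors of $\pH^i(\gr(F))$. The last assertion is now~\ref{M:pure}.
\end{proof}

Theorems~\ref{thm:t} and~\ref{thm:w} prove parts (ii) and (iii) of Theorem~\ref{thm:main}. The usual formal properties follow at once.

\begin{cor}\label{cor:decomposition}
An object of $\cC^{w\le a}\cap\cC^{w\ge a}$ is the direct sum of its constituents. Each operation that preserves constructibility satisfies the weight bounds of~\ref{M:bounds} on graded sheaves, and has the same $t$-exactness properties as on $\Shv_c$.
\end{cor}
\begin{proof}
By~\eqref{eq:vanishing}, there are no extensions between constituents of equal weight. The classes $\cC^{w\le a}$ and $\cC^{w\ge a}$ are generated under extensions by objects $\gr(F)$ with $F$ satisfying the same bound, and the operations commute with $\gr$. This gives the weight bounds. Perverse degrees are tested after applying $v$.
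\end{proof}

\subsection{Mixed geometry}\label{subsec:mixed}

\subsubsection{Mixed versions}\label{subsubsec:mixedversion}
To say that $\cC$ is a mixed version of $\Shv_{\infty,c}(\cY)$ is to say the following; see~\cite[Defn.~4.2]{Rid} and~\cite[\S\S2.2--2.3]{AR}.
\begin{enumerate}[label=(\alph*)]
	\item For simple $L,L'$ in the heart, $\Hom(L,L'[i])=0$ when $w(L')>w(L)-i$.
	\item There is a $t$-exact autoequivalence, the Tate twist, which raises weights by one and whose composite with $v$ is isomorphic to $v$.
	\item The functor $v$ is $t$-exact, its image generates $\Shv_{\infty,c}(\cY)$ as a triangulated category, and~\eqref{eq:degrading} holds.
\end{enumerate}
Condition (a) is~\eqref{eq:vanishing}. With our sign convention, the twist in (b) is $\tw{-1}$. Condition (c) follows from Theorem~\ref{thm:t}, Corollary~\ref{cor:infty} and Proposition~\ref{prop:hom}.

\subsubsection{Gradings}
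For a grading on the abelian category $\Perv_{\infty,c}(\cY)$, \cite[Defn.~4.3.1]{BGS} asks for (a) with $i=1$ and for (b). It also asks that $v$ be exact and faithful, preserve semisimple objects and reach every simple object. We have proved all of this. The remaining requirement concerns Yoneda $\Ext$ groups in the two hearts.

\begin{prop}\label{prop:ext}
For $X,Y\in\Perv_{\gr,c}(\cY)$ and all $i\ge0$, the functor $v$ induces an isomorphism
\[
	\bigoplus_{j\in\ZZ}\Ext^i_{\Perv_{\gr,c}(\cY)}(X,Y\tw{j})\xrightarrow{\ \simeq\ }\Ext^i_{\Perv_{\infty,c}(\cY)}(vX,vY).
\]
\end{prop}

For $i\le1$ this is~\eqref{eq:degrading}, because $\Ext^1(X,Y)=\Hom(X,Y[1])$ in the heart of any $t$-structure. The general case rests on the next lemma.

\begin{lem}\label{lem:cover}
Let $X\in\Perv_{\gr,c}(\cY)$, and let $p\colon M\to vX$ be an epimorphism in $\Perv_{\infty,c}(\cY)$. There is an epimorphism $u\colon X'\to X$ in $\Perv_{\gr,c}(\cY)$ such that $vu$ factors through $p$.
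\end{lem}
\begin{proof}
Suppose first that $\ker p$ is simple, say $\ker p=vL$. By the case $i=1$, the class of $M$ is a finite sum $\sum_jv(e_j)$ with $e_j\in\Ext^1(X,L\tw{j})$. Let $u\colon X'\to X$ be the extension of $X$ by the finite sum $\bigoplus_jL\tw{j}$ with class $(e_j)_j$. Then $u^*e_j=0$ for all $j$. So the extension $M$ splits after pullback along $vu$, as required.

In general we induct on the length of $\ker p$, the case $\ker p=0$ being trivial. Choose a simple $S\subseteq\ker p$. By induction there is an epimorphism $X_1\to X$ such that $vX_1\to vX$ factors through $M/S$. Now apply the first case to $M\times_{M/S}vX_1\to vX_1$, whose kernel is $S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
Fix $Y$ and write the map as $\varphi^i\colon T^i(X)\to U^i(X)$. These maps are compatible with the long exact sequences in $X$. Let $i\ge1$, and assume that $\varphi^{i-1}$ is bijective for all objects.

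For an epimorphism $u\colon X'\to X$ with kernel $N$, we have
\[
	\ker\bigl(T^i(X)\xrightarrow{u^*}T^i(X')\bigr)\simeq\operatorname{coker}\bigl(T^{i-1}(X')\to T^{i-1}(N)\bigr),
\]
and likewise for $U$. So $\varphi^i$ restricts to a bijection between the two kernels of $u^*$. It remains to see that every element of $T^i(X)$ or $U^i(X)$ is killed by some $u^*$.

The class of a Yoneda extension ending in $M\xrightarrow{p}Z\to0$ is killed by $p^*$. For an element of $T^i(X)$, take for $u$ the fiber product of the epimorphisms attached in this way to its finitely many non-zero components. For an element of $U^i(X)$, apply Lemma~\ref{lem:cover} to $p$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rmk}
The proofs of Theorem~\ref{thm:t} and Proposition~\ref{prop:ext} use neither~\ref{M:pure} nor~\ref{M:bounds}. Affine stabilizers are needed only for~\ref{M:bounds}. So the perverse $t$-structure and the comparison of $\Ext$ groups are available on every Artin stack of finite type over $k$. This includes the classifying stack of an elliptic curve, where the decomposition theorem fails~\cite[\S1]{Sun2}.
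\end{rmk}

\section{Hecke categories}\label{sec:hecke}
We now deduce Theorem~\ref{thm:hecke}. Let $\cY=B\backslash G/B$, with the form $\cY_1$ given by a split form of $G$.

\subsection{Geometric input}
Convolution is an external product, followed by a smooth pullback and a representable proper pushforward. It preserves pure complexes of weight zero, and makes $\Shv_\mixed(\cY_1)^\ren$ an algebra in $\cA$-module categories~\cite{LZ}. By extension of scalars, $\Shv_{\gr,c}(\cY)$ is monoidal under convolution, and $\gr$ and $v$ are monoidal.

The simple perverse sheaves on $\cY$ are the $\ol{\IC}_x$ for $x\in W$, where $\IC_x$ is normalized to be pure of weight zero. Let $\Pur$ be the full subcategory of the homotopy category of $\Shv_c(\cY)$ formed by finite sums of their shifts. We use two classical results; see~\cite{Soe} and, for the equivariant form needed here, \cite[\S\S3.1--3.2]{BY}.
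\begin{enumerate}[label=(H\arabic*)]
	\item\label{H:pure} The Frobenius module $\Hom(\ol{\IC}_x,\ol{\IC}_y[i])$ is pure of weight $i$.
	\item\label{H:soergel} Equivariant cohomology is a monoidal equivalence $\Pur\simeq\SBim_W$.
\end{enumerate}

\subsection{Comparison with Soergel bimodules}

\begin{proof}[Proof of Theorem~\ref{thm:hecke}]
By~\eqref{eq:degrading}, a simple graded perverse sheaf has a non-zero map to some $\gr(\IC_x)\tw{j}$, and is therefore isomorphic to it. By Corollary~\ref{cor:decomposition}, the weight heart $\cH$ consists of the finite sums of objects $\gr(\IC_x)[i]\tw{i}$. In particular it is a monoidal subcategory. By~\eqref{eq:weightpart} and~\ref{H:pure},
\begin{equation}\label{eq:diagonal}
	\Hom(X,Y[i]\tw{j})=0\qquad\text{for }X,Y\in\cH\text{ and }i\ne j.
\end{equation}
Taking $j=0$ shows that $\cH$ is an ordinary category. Taking $i=0$ and using~\eqref{eq:degrading} shows that $v\colon\cH\to\Pur$ is a monoidal equivalence. So $\cH\simeq\SBim_W$ by~\ref{H:soergel}.

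We conclude by the standard argument underlying the weight complex functor~\cite{Sos,Aok}. Let $\widehat\cH$ be the category of additive presheaves of spectra on $\cH$, with Day convolution. Since $\cH$ is idempotent complete, the compact objects of $\widehat\cH$ form $\Ch^b(\cH)$. By the universal property of $\widehat\cH$~\cite[\S\S4.8.1--4.8.2]{HA}, the inclusion of $\cH$ extends to a continuous monoidal functor $\widehat\cH\to\Shv_\gr(\cY)^\ren$. The objects of $\cH$ are compact generators of both sides. By~\eqref{eq:diagonal} with $j=0$, the functor is bijective on morphisms between their shifts. It is thus an equivalence, and we pass to compact objects.
\end{proof}

\appendix

\section{Generalities on module categories}\label{sec:appendix}

\subsection{Extension of scalars and adjoints}
The following lemma is standard; see~\cite[Ch.~1, \S9]{GR}. It applies to $\cA=\Shv_\mixed(\pt_n)^\ren$, because bounded mixed complexes on a point are dualizable.

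\begin{lem}\label{lem:adjoint}
Let $\cA\to\cB$ be a continuous symmetric monoidal functor of presentably symmetric monoidal stable categories, with $\cA$ generated under colimits by dualizable objects. Let $\Phi\colon\cM\to\cN$ be a continuous $\cA$-linear functor between compactly generated $\cA$-modules, and suppose that it preserves compact objects. Then its right adjoint $\Psi$ is continuous and $\cA$-linear. Moreover $\Psi\otimes_\cA\id_\cB$ is right adjoint to $\Phi\otimes_\cA\id_\cB$, with the induced unit and counit.
\end{lem}
\begin{proof}
Testing against compact objects shows that $\Psi$ is continuous. As the right adjoint of a linear functor, it is lax linear~\cite[Cor.~7.3.2.7]{HA}. For dualizable $V\in\cA$, the structure map $V\otimes\Psi N\to\Psi(V\otimes N)$ is an equivalence, since
\[
	\Map(E,V\otimes\Psi N)\simeq\Map(\Phi(V^\vee\otimes E),N)\simeq\Map(V^\vee\otimes\Phi E,N)\simeq\Map(E,\Psi(V\otimes N)).
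\]
By continuity it is an equivalence for all $V$. So $\Phi\dashv\Psi$ is an adjunction of continuous $\cA$-linear functors. Applying $-\otimes_\cA\cB$ to its unit, counit and triangle identities proves the last claim.
\end{proof}

\begin{thebibliography}{Sun12b}

\bibitem[AR13]{AR} P.~N. Achar and S.~Riche, \emph{Koszul duality and semisimplicity of Frobenius}, Ann. Inst. Fourier \textbf{63} (2013). arXiv:1102.2820.

\bibitem[Aok20]{Aok} K.~Aoki, \emph{The weight complex functor is symmetric monoidal}, Adv. Math. \textbf{368} (2020).

\bibitem[BBDG]{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne and O.~Gabber, \emph{Faisceaux pervers}, 2nd ed., Ast\'erisque \textbf{100} (2018).

\bibitem[BGS96]{BGS} A.~Beilinson, V.~Ginzburg and W.~Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. \textbf{9} (1996).

\bibitem[BY13]{BY} R.~Bezrukavnikov and Z.~Yun, \emph{On Koszul duality for Kac--Moody groups}, Represent. Theory \textbf{17} (2013), 1--98.

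\bibitem[Bon12]{Bon} M.~V. Bondarko, \emph{Weights and $t$-structures: in general triangulated categories, for $1$-motives, mixed motives, and for mixed Hodge complexes and modules}, arXiv:1011.3507.

\bibitem[GR17]{GR} D.~Gaitsgory and N.~Rozenblyum, \emph{A study in derived algebraic geometry}, Vol.~I, Amer. Math. Soc., 2017.

\bibitem[HL]{HL} Q.~P. Ho and P.~Li, \emph{Revisiting mixed geometry}, J. Eur. Math. Soc., doi:10.4171/JEMS/1739. arXiv:2202.04833. Section numbers refer to the version with four sections and an appendix.

\bibitem[LO08]{LO1} Y.~Laszlo and M.~Olsson, \emph{The six operations for sheaves on Artin stacks II: adic coefficients}, Publ. Math. IH\'ES \textbf{107} (2008).

\bibitem[LO09]{LO2} Y.~Laszlo and M.~Olsson, \emph{Perverse $t$-structure on Artin stacks}, Math. Z. \textbf{261} (2009).

\bibitem[LMB00]{LMB} G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

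\bibitem[LZ]{LZ} Y.~Liu and W.~Zheng, \emph{Enhanced six operations and base change theorem for higher Artin stacks}, arXiv:1211.5948; \emph{Enhanced adic formalism and perverse $t$-structures for higher Artin stacks}, arXiv:1404.1128.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Rid13]{Rid} L.~Rider, \emph{Formality for the nilpotent cone and a derived Springer correspondence}, Adv. Math. \textbf{235} (2013). arXiv:1206.4343.

\bibitem[Soe90]{Soe} W.~Soergel, \emph{Kategorie $\mathcal O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. \textbf{3} (1990).

\bibitem[SVW18]{SVW} W.~Soergel, R.~Virk and M.~Wendt, \emph{Equivariant motives and geometric representation theory}, arXiv:1809.05480.

\bibitem[SW18]{SW} W.~Soergel and M.~Wendt, \emph{Perverse motives and graded derived category $\mathcal O$}, J. Inst. Math. Jussieu \textbf{17} (2018). arXiv:1404.6333.

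\bibitem[Sos19]{Sos} V.~Sosnilo, \emph{Theorem of the heart in negative $K$-theory for weight structures}, Doc. Math. \textbf{24} (2019).

\bibitem[Sun12a]{Sun1} S.~Sun, \emph{$L$-series of Artin stacks over finite fields}, Algebra Number Theory \textbf{6} (2012).

\bibitem[Sun12b]{Sun2} S.~Sun, \emph{Decomposition theorem for perverse sheaves on Artin stacks over finite fields}, Duke Math. J. \textbf{161} (2012). arXiv:1009.4398.

\end{thebibliography}

\end{document}
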